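\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inthm}{Theorem}
\renewcommand{\theinthm}{\Alph{inthm}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\SLE}{\mathrm{SLE}}
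\newcommand{\tD}{\tau^{\mathrm{Dob}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ppc}{\mathfrak p_c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Near-critical Ising interfaces: a short proof of absolute continuity]{Near-critical Ising interfaces and SLE$_3$: A short proof of absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng recently proved that the Dobrushin interface of the Ising model in a square, with mesh $\delta$
and inverse temperature $\beta_c-m\delta$, has a density with respect to the critical interface
whose positive and negative moments all stay bounded as $\delta\to0$. Its subsequential limits are
therefore mutually absolutely continuous with respect to $\SLE_3$. We give a short proof of the full
theorem, for both signs of $m$, from a subset of the published results used by Feng. The main step
shows that arbitrary boundary spins at distance $r$ change the mean energy of an edge by $O(1/r)$.
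The Markov property of the spins then yields all the covariance estimates, directly under the
Dobrushin measure. Four-arm estimates, exploration couplings and the analysis of the Dobrushin
partition function are no longer needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
At the critical inverse temperature $\beta_c=\frac12\log(1+\sqrt2)$, the Dobrushin interface of the
square-lattice Ising model converges to $\SLE_3$ as the mesh $\delta$ tends to zero \cite{CDHKS14}.
At $\beta=\beta_c-m\delta$, the correlation length is of the order of the size of the domain
\cite{DGP14,DCM22}, and a different limit is expected. Makarov and Smirnov \cite{MS10} asked which
near-critical interfaces remain absolutely continuous with respect to $\SLE$. Massive loop-erased
random walk does \cite{MS10,CW21}, and so does the Ising interface in a magnetic field \cite{Pap24}.
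The percolation interface does not, as shown by Nolin and Werner \cite{NW09}.

The thermal perturbation of the Ising model is a borderline case, because the variance of the energy
in a box of side $n$ is of order $n^2\log n$. Garban and Kupiainen \cite{GK25} showed that the whole
near-critical FK-Ising configuration becomes singular in the limit, but expected a single interface
to stay absolutely continuous. Feng \cite{Fen26} proved this for the spin interface in a square,
with bounds on all moments of the density. (For the FK-Ising interface, convergence to a massive
$\SLE_{16/3}$ is the subject of \cite{OAI26b}.) Feng's proof, the only one we know of, rests on a
multiscale analysis of FK-Ising edge covariances and on an exact identity for the massive fermionic
observable in a strip. The purpose of this paper is to give a much shorter proof, which works with
the spins themselves.

\subsection{The model and its interface}\label{ss:model}
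The setting is that of \cite{Fen26}. Fix $n\ge2$, and write $\delta:=1/n$,
$\Omega_n:=\{1,\dots,n\}^2$ and $h:=\lfloor n/2\rfloor$. Put $\tD_{(i,j)}:=+1$ for $i\le h$ and
$\tD_{(i,j)}:=-1$ for $i>h$. The \emph{energy} of an edge $e=uv$ of $\Z^2$ is
$\eps_e:=\sigma_u\sigma_v$. On the configurations $\sigma\in\{\pm1\}^{\Z^2}$ that equal $\tD$ off
$\Omega_n$, we consider the probability measure
\[
P_\beta(\sigma)\propto e^{\beta H(\sigma)},\qquad H:=\sum_{e:\,e\cap\Omega_n\ne\emptyset}\eps_e .
\]
Its expectation, variance and covariance are $\E_\beta$, $\Var_\beta$ and $\Cov_\beta$, and
$\E_c:=\E_{\beta_c}$.

\emph{The interface.} The path $\gamma$ runs through midpoints of edges. It starts upward from
$z_1:=(h+\frac12,0)$ and stops at $z_2:=(h+\frac12,n+1)$. When it enters a face, call $v$ and $v'$
the left and right corners on the opposite side of that face. The path turns left if $\sigma_v=-1$,
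continues straight if $(\sigma_v,\sigma_{v'})=(+1,-1)$, and turns right if
$(\sigma_v,\sigma_{v'})=(+1,+1)$. For $m\ne0$, we denote by $P^\delta_m$ the law of $\delta\gamma$
at $\beta_c-m\delta$, and by $P^\delta_c$ its law at $\beta_c$. The density of the first with
respect to the second is
\[
R_\delta(g):=P_{\beta_c-m\delta}(\gamma=g)\big/P_{\beta_c}(\gamma=g),
\]
a positive function on the finite set of possible paths $g$.

\emph{The space of curves.} Both laws live on the Polish space $\cX$ of planar curves modulo
reparametrization, with the uniform metric (see \cite{KS17}). We write $\nu$ for the law on $\cX$ of
chordal $\SLE_3$ in $(0,1)^2$ from $(\frac12,0)$ to $(\frac12,1)$, and
$\KL(P\|Q):=\int\log\frac{dP}{dQ}\,dP$.

\subsection{The absolute continuity theorem}
The following statement is \cite[Thm.~1.1]{Fen26}.

\begin{theorem}\label{thm:main}
Fix $m\in\R\setminus\{0\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
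\item For all $p>1$ and $s>0$, the four quantities
\[
\E_c[R_\delta^{\,p}],\qquad \E_c[R_\delta^{-s}],\qquad \KL(P^\delta_c\|P^\delta_m),\qquad \KL(P^\delta_m\|P^\delta_c)
\]
are bounded uniformly in $n\ge2$.
\item The laws $P^\delta_m$ are tight on $\cX$. If $\mu$ is a subsequential weak limit as
$\delta\to0$, then $\mu\ll\nu$ and $\nu\ll\mu$, with $\frac{d\mu}{d\nu}\in L^p(\nu)$ and
$\frac{d\nu}{d\mu}\in L^p(\mu)$ for all $p<\infty$. Both $\KL(\mu\|\nu)$ and $\KL(\nu\|\mu)$ are
finite.
\end{enumerate}
\end{theorem}

We will in fact prove the moment bounds for the whole plus cluster $\cK$ of the boundary, which
determines $\gamma$. This is slightly stronger, and conditioning on $\cK$ is easier than
conditioning on $\gamma$.

\subsection{Organization of the paper and discussion of the simplification}\label{ss:strategy}
Section~\ref{sec:prelim} states the three published theorems that we use: convergence at $\beta_c$,
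Russo--Seymour--Welsh (RSW) bounds, and a bound on the mean of a single edge in a box. All three are
also inputs of \cite{Fen26}, and no statement of \cite{Fen26} itself is used. In
Section~\ref{sec:reduction}, we reduce Theorem~\ref{thm:main} to a sparsity estimate (S) and a
variance estimate (V). These are proved in Sections~\ref{sec:S} and~\ref{sec:V}.
Appendix~\ref{app} contains the routine translation of two of the inputs from the FK-Ising model to
spins.

\emph{What we keep.} The overall plan is Feng's. Moments of the density are controlled by the
variance of $H$ that the conditioning removes. In this difference of variances the bulk logarithm
cancels, and what is left is a functional measuring proximity to the conditioned set. We also follow
Feng in discarding distant conditional covariances by Griffiths' inequality, and in gaining a small
power near the boundary to sum the remaining distant pairs.

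\emph{What we change.} Given the spins outside two separated boxes, the spins in the two boxes are
independent. The covariance of two energies is therefore at most the product of two boundary
influences. FK-Ising measures lack this independence, and \cite{Fen26} obtains the product bound from
a multiscale influence inequality and a four-arm estimate. The price of working with spins is that
\emph{arbitrary} boundary spins must be handled, although the energy is not a monotone function. We
use the fact that plus boundary spins maximize the mean energy. The deficit from this maximum is a
nonnegative function, and its mean in a larger plus box is $O(1/r)$. By ratio mixing, changing the
boundary spins of the larger box at most doubles the mean of a nonnegative function. Hence the bound
$O(1/r)$ holds for all boundary spins (Proposition~\ref{prop:energy}).

Since this bound covers the Dobrushin measure itself, we never pass to plus boundary conditions on
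$\Omega_n$. This removes the boundary disorder correlation of \cite{Fen26}, together with the strip
identity and the gluing arguments that control it. Finally, the exponential moments of the proximity
functional follow from a one-point bound and the inequality of arithmetic and geometric means, in
place of multipoint estimates and binomial moments.

\emph{Related arguments.} The relation between edge covariances and the square of the mixing rate
comes from Duminil-Copin and Manolescu \cite{DCM22}. Ratio mixing (Lemma~\ref{lem:ratio}) is not
new. Mixing at criticality was derived from RSW in \cite{DHN11,LS12}, and \cite{OAI26a} proves a
ratio comparison for spins with arbitrary common pinned spins, using the inequality of Ding, Song
and Sun \cite{DSS23}. The reduction to constant configurations by monotonicity of the likelihood
ratio appears in \cite{BCS26} and, in another form, in \cite{OAI26a}. We only need pinned spins of
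one sign, and in that case the classical conditioning on a boundary cluster gives a short proof.

\subsection{Outlook}
Exchanging the two signs throughout gives the theorem for the opposite turning rule, whose interface
is determined by the minus cluster of the boundary. The shape of the domain enters only through
elementary geometry, mainly in Lemma~\ref{lem:boundary} and in the sum \eqref{eq:sum}. We therefore
expect the argument to adapt to Lipschitz domains, but we do not carry this out. As in \cite{Fen26},
uniqueness of the limit is not addressed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $M>0$ and take $\beta$ in the window $W_M:=[\beta_c-M\delta,\beta_c+M\delta]$. Constants
$c,C\in(0,\infty)$ depend only on $M$ and may vary from one occurrence to the next. Since any finite
set of values of $n$ can be ignored in Theorem~\ref{thm:main}(i), we assume that $n\ge n_0(M)$ is
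large. In particular, $\beta>0$.

Distances $|x-y|$ and $\dist$ refer to the $\ell^\infty$ norm. For real $r>0$, we put
\[
B_r(x):=\{y\in\Z^2:|y-x|<r\},\qquad B_r:=B_r(0).
\]
A \emph{plus path} is a nearest-neighbor path, possibly a single vertex, on which all spins are
$+1$; minus paths are defined likewise. For a function $F$ of finitely many spins,
$\Osc F:=\max F-\min F$.

\subsection{Ising toolbox}\label{ss:tools}
For finite $D\subset\Z^2$ and $\tau\in\{\pm1\}^{\Z^2}$, let $\Pp^\tau_D$ be the measure on
configurations equal to $\tau$ off $D$ with probabilities proportional to
$\exp(\beta\sum_{e\cap D\ne\emptyset}\eps_e)$, and let $\E^\tau_D$ be its expectation. Thus $P_\beta$
corresponds to $D=\Omega_n$ and $\tau=\tD$. The constant configurations are written $+$ and $-$. We
need three classical facts (see \cite[Ch.~3]{FV17} and \cite{Gin70}).
\begin{enumerate}[leftmargin=4em]
\item[(DMP)] If $D'\subseteq D$, the conditional law of $\sigma\sim\Pp^\tau_D$ given the spins off
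$D'$ is $\Pp^\sigma_{D'}$.
\item[(MON)] $\Pp^\tau_D$ is stochastically increasing in $\tau$. Hence, by (DMP), if
$D'\subseteq D$, then $\Pp^+_D\le_{\rm st}\Pp^+_{D'}$, and $\Pp^-_D\le_{\rm st}\Pp^\tau_{D'}$
whenever $\tau=+1$ on $D\setminus D'$.
\item[(GKS)] For all edges $e,f$ and all $\tau$, we have $\Cov_{\Pp^+_D}(\eps_e,\eps_f)\ge0$ and
$\E^\tau_D[\eps_e]\le\E^+_D[\eps_e]$.
\end{enumerate}
We recall Ginibre's argument for the last inequality. Take independent $\sigma\sim\Pp^+_D$ and
$\sigma'\sim\Pp^\tau_D$, and condition on their product $\zeta:=\sigma\sigma'$. Then $\sigma$ is an
Ising model with plus boundary spins and couplings $\beta(1+\zeta_u\zeta_v)\ge0$. By Griffiths' first
inequality, $\eps_e(\sigma)-\eps_e(\sigma')=(1-\eps_e(\zeta))\,\eps_e(\sigma)$ has nonnegative
conditional mean.

\emph{Boundary clusters.} Under $\Pp^\tau_D$, let $\cK^+$ be the set of vertices from which a plus
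path leads to $\Z^2\setminus D$. It includes all plus vertices off $D$. For a possible value $K$ of
$\cK^+$, let $D_K$ be the set of vertices of $D$ that are neither in $K$ nor adjacent to $K$. The
event $\{\cK^+=K\}$ says exactly that $\sigma=+1$ on $K$ and $\sigma=-1$ off $K\cup D_K$. No vertex
of $K$ is adjacent to $D_K$, so (DMP) gives the following.
\begin{enumerate}[leftmargin=4em]
\item[(CL)] Given $\cK^+=K$, the configuration has law $\Pp^{\tau'}_{D_K}$ for a suitable $\tau'$,
and the spins off $K$ are distributed as under $\Pp^-_{D_K}$.
\end{enumerate}
The same holds for the minus cluster $\cK^-$, with the signs exchanged.

\subsection{The three inputs}\label{ss:inputs}

\begin{inthm}[{\cite[Thm.~1]{CDHKS14}}]\label{thm:SLE}
As $\delta\to0$, $P^\delta_c$ converges weakly to $\nu$ on $\cX$.
\end{inthm}

The other two inputs concern the FK-Ising measure $\phi^\xi_{G,\pp}$, that is, the random-cluster
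measure on a finite graph $G$ with cluster weight $2$, edge parameter $\pp$ and boundary condition
$\xi$ (see \cite{Gri06}). Here $\xi=0$ is free, $\xi=1$ is wired, $\omega_e$ is the indicator that
$e$ is open, $\ppc:=1-e^{-2\beta_c}$ and $\Lambda_k:=\{-k,\dots,k\}^2$.

\begin{inthm}[RSW; {\cite[Thm.~1.3]{DGP14}}]\label{thm:RSW}
For $\lambda>0$ and $\varrho\ge1$, there is $c_1>0$ with the following property. If $G$ is a lattice
rectangle with side lengths $k$ and $k'\in[k/\varrho,\varrho k]$, and if $|\pp-\ppc|\le\lambda/k$,
then the $\phi^\xi_{G,\pp}$-probability of an open crossing of $G$ from bottom to top lies in
$[c_1,1-c_1]$, for every $\xi$.
\end{inthm}

\begin{inthm}[mixing rate; {\cite[Thms.~1.6(iii) and~1.13]{DCM22}}]\label{thm:rate}
There are universal $c_0,C_0>0$ such that, for an edge $e$ incident to $0$, every
$\pp\in[\frac13,\frac34]$ and every integer $k\ge1$ with $k|\pp-\ppc|\le c_0$,
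\[
\Delta_\pp(k):=\phi^1_{\Lambda_k,\pp}[\omega_e]-\phi^0_{\Lambda_k,\pp}[\omega_e]\le C_0/k .
\]
\end{inthm}
In \cite{DCM22}, this appears as the three statements $\Delta_{\ppc}(k)\asymp1/k$,
$\Delta_\pp(k)\asymp\Delta_{\ppc}(k)$ for $k$ up to the characteristic length $L(\pp)$, and
$L(\pp)\asymp|\pp-\ppc|^{-1}$.

Theorems~\ref{thm:RSW} and~\ref{thm:rate} are used only through two estimates in a box with plus
boundary spins, which we deduce in Appendix~\ref{app}. For $1\le r\le R$, let $\cA^+_x(r,R)$ be the
event that a plus path in $B_R(x)$ joins $B_r(x)$ to a vertex having a neighbor outside $B_R(x)$.
Define $\cA^-_x(r,R)$ in the same way with a minus path, and put
\[
\pi(r,R):=\Pp^+_{B_R}\bigl(\cA^+_0(r,R)\bigr)=\Pp^-_{B_R}\bigl(\cA^-_0(r,R)\bigr).
\]

\begin{lemma}\label{lem:inputs}
There is $\theta=\theta(M)\in(0,\frac14]$ such that, for $\beta\in W_M$, $1\le r\le R\le n$ and every
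edge $e$ incident to $0$,
\begin{gather}
\pi(r,R)\le C(r/R)^\theta,\label{eq:arm}\\
\E^+_{B_r}[\eps_e]-\E^+_{B_R}[\eps_e]\le C/r.\label{eq:plus}
\end{gather}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main} from two estimates}\label{sec:reduction}

\subsection{The boundary cluster and the two estimates}
Let $\cK$ be the cluster $\cK^+$ of \S\ref{ss:tools} for $D=\Omega_n$ and $\tau=\tD$.

\begin{lemma}\label{lem:cluster}
The interface $\gamma$ is a function of $\cK$.
\end{lemma}
\begin{proof}
Let $u$ be the left endpoint of the edge through which $\gamma$ enters a face, and let $v,v'$ be as
in \S\ref{ss:model}. At the first step, $u=(h,0)\in\cK$. Suppose that $u\in\cK$ at some step. Since
$u,v,v'$ is a path, $\gamma$ turns left if $v\notin\cK$, goes straight if $v\in\cK$ and
$v'\notin\cK$, and turns right if $v,v'\in\cK$. The next left endpoint is $u$, $v$ or $v'$,
respectively, so it is again in $\cK$.
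\end{proof}

For $x\in\Omega_n$ and a possible value $K$ of $\cK$, put
\[
d(x):=\dist(x,\Z^2\setminus\Omega_n),\qquad d_K(x):=\max\{1,\dist(x,\Z^2\setminus D_K)\},
\]
so that $1\le d_K(x)\le d(x)\le n$. Our version of Feng's proximity functional is
\[
\Phi(K):=\frac1{n^2}\sum_{x\in\Omega_n}\log\frac n{d_K(x)}\in[0,\log n].
\]
We will prove the following estimates, uniformly in $n\ge n_0(M)$, $\beta\in W_M$ and $K$:
\begin{gather}
\E_\beta\bigl[e^{\eta\Phi(\cK)}\bigr]\le C(M,\eta)\qquad\text{for every }\eta>0,\tag{S}\label{eq:S}\\
\Var_\beta(H)-\Var_\beta(H\mid\cK=K)\le Cn^2\bigl(1+\Phi(K)\bigr).\tag{V}\label{eq:V}
\end{gather}

\subsection{The discrete bounds}
The next argument is an inequality form of the R\'enyi identity of \cite{Fen26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}, assuming \eqref{eq:S} and \eqref{eq:V}]
Fix $a\in\R\setminus[0,1]$ and take $M:=\max(1,|a|)\,|m|$. For $|t|\le\max(1,|a|)$, let
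$\beta_t:=\beta_c-tm\delta\in W_M$ and $f_K(t):=\log P_{\beta_t}(\cK=K)$. This is a difference of two
log-partition functions, so \eqref{eq:V} gives
\[
f_K''(t)=(m\delta)^2\bigl(\Var_{\beta_t}(H\mid\cK=K)-\Var_{\beta_t}(H)\bigr)\ge-2\kappa(K),
\qquad \kappa(K):=Cm^2\bigl(1+\Phi(K)\bigr).
\]
Thus $f_K(t)+\kappa(K)t^2$ is convex. At the point $a\notin[0,1]$, it lies above the line through its
values at $0$ and $1$, which means that
\[
af_K(1)+(1-a)f_K(0)\le f_K(a)+a(a-1)\kappa(K).
\]
Let $\widehat R(K):=e^{f_K(1)-f_K(0)}$ be the density of the near-critical law of $\cK$ with respect
to its critical law. We exponentiate, sum over $K$ and use \eqref{eq:S}:
\[
\E_c\bigl[\widehat R(\cK)^a\bigr]\le\E_{\beta_a}\bigl[e^{a(a-1)\kappa(\cK)}\bigr]\le C(m,a).
\]
By Lemma~\ref{lem:cluster}, $R_\delta(\gamma)=\E_c[\widehat R(\cK)\mid\gamma]$. Since $t\mapsto t^a$
is convex on $(0,\infty)$, Jensen's inequality gives $\E_c[R_\delta^{\,a}]\le C(m,a)$. This covers
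$a=p$ and $a=-s$. Finally, $\log t\le t$ gives $\KL(P^\delta_c\|P^\delta_m)\le\E_c[R_\delta^{-1}]$ and
$\KL(P^\delta_m\|P^\delta_c)\le\E_c[R_\delta^2]$.
\end{proof}

\subsection{The scaling limit}
This step is standard and is essentially the same as in \cite{Fen26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $p>1$ and $q:=p/(p-1)$. By part (i), $\E_c[R_\delta^{\,p}]$ and
$\E_{\beta_c-m\delta}[R_\delta^{-p}]=\E_c[R_\delta^{1-p}]$ are bounded. H\"older's inequality
therefore gives a constant $C_p$, independent of $\delta$, such that
\begin{equation}\label{eq:holder}
|P^\delta_m[\varphi]|\le C_p\,P^\delta_c[|\varphi|^q]^{1/q}\qquad\text{and}\qquad
|P^\delta_c[\varphi]|\le C_p\,P^\delta_m[|\varphi|^q]^{1/q}
\end{equation}
for all bounded Borel functions $\varphi$ on $\cX$. The laws $P^\delta_c$ are tight by
Theorem~\ref{thm:SLE}. Taking for $\varphi$ the indicator of the complement of a compact set shows
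that the laws $P^\delta_m$ are tight too.

For bounded continuous $\varphi$, \eqref{eq:holder} passes to a subsequential limit $\mu$ and gives
$|\mu[\varphi]|\le C_p\|\varphi\|_{L^q(\nu)}$. By the Hahn--Banach theorem and duality, there is
$f\in L^p(\nu)$ with $\mu[\varphi]=\nu[f\varphi]$ for all such $\varphi$. These functions determine
finite signed measures, so $\mu=f\nu$. The second inequality in \eqref{eq:holder} gives the same
conclusion with $\mu$ and $\nu$ exchanged. The case $p=2$ and $\log t\le t$ show that both
divergences are finite.
\end{proof}

\section{Sparsity of the boundary cluster: Proof of (S)}\label{sec:S}
We cut the square into a bounded number of cells, each so small that a low moment at a single point
controls its contribution.

\begin{proof}[Proof of \eqref{eq:S}]
Fix an integer $L\ge1$ with $L^2\ge8\eta/\theta$. If $n<L$, then $\Phi\le\log L$ and we are done.
Otherwise, partition $\Omega_n$ into $L^2$ rectangles $Q$, each side of which has between $n/(2L)$
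and $2n/L$ vertices. By the choice of $L$,
\begin{equation}\label{eq:cell}
\eta/n^2\le\theta/(2|Q|).
\end{equation}
For $x\in Q$, let $\ell_x:=\dist(x,\Z^2\setminus Q)$. Let $T_x$ be the least integer
$t\in[1,\ell_x)$ for which $\cA^+_x(t,\ell_x)$ occurs, and $T_x:=\ell_x$ if there is none. Then $T_x$
depends only on the spins in $Q$.

\emph{Step 1: $T_x\le3d_\cK(x)$.} Put $t:=3d_\cK(x)\ge3$; we may assume that $t<\ell_x$. Some vertex
outside $D_\cK$ is within distance $t/3$ of $x$. It lies in $Q\subseteq\Omega_n$, so it is in $\cK$
or adjacent to $\cK$. Since $t/3+1<t$, the cluster $\cK$ meets $B_t(x)$. A plus path from there to
$\Z^2\setminus\Omega_n$ leaves $B_{\ell_x}(x)$, so $\cA^+_x(t,\ell_x)$ occurs.

\emph{Step 2: one cell.} By (DMP), (MON) and \eqref{eq:arm}, we have
$\Pp^\tau_Q(T_x\le t)\le C(t/\ell_x)^\theta$ for all $\tau$ and $t>0$. Hence
$\E^\tau_Q[(\ell_x/T_x)^{\theta/2}]\le C$. Put
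\[
X_Q:=\frac1{|Q|}\sum_{x\in Q}\Bigl(\frac{3n}{T_x}\Bigr)^{\theta/2}.
\]
Each value of $\ell_x$ is taken by at most $8n/L$ vertices of $Q$. Therefore, for all $\tau$,
\[
\E^\tau_Q[X_Q]\le\frac{CL}n\sum_{1\le\ell\le2n/L}\Bigl(\frac n\ell\Bigr)^{\theta/2}\le CL^{\theta/2}.
\]

\emph{Step 3: all cells.} Step~1, \eqref{eq:cell} and the inequality of arithmetic and geometric
means give
\[
e^{\eta\Phi(\cK)}\le\prod_Q\prod_{x\in Q}\Bigl(\frac{3n}{T_x}\Bigr)^{\theta/(2|Q|)}\le\prod_QX_Q .
\]
Each $X_Q$ depends only on the spins in $Q$. We integrate out the cells one at a time, using (DMP)
and Step~2, and obtain $\E_\beta[e^{\eta\Phi(\cK)}]\le(CL^{\theta/2})^{L^2}$.
\end{proof}

\section{The variance removed by the boundary cluster: Proof of (V)}\label{sec:V}
We first prove ratio mixing, then use it to bound the influence of boundary spins on the energy, and
finally sum the resulting covariance bounds.

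\subsection{Ratio mixing for spins}

\begin{lemma}\label{lem:ratio}
Let $1\le r\le R$ and $\pi:=\pi(r,R)$, and let $F\ge0$ be a function of the spins in $B_r(x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D\subseteq B_R(x)$ and $\tau=+1$ on $B_R(x)\setminus D$, then
$\E^\tau_D[F]\ge(1-\pi)\,\E^+_D[F]$.
\item If $D=B_R(x)$, then $(1-\pi)\,\E^\tau_D[F]\le\E^+_D[F]$ for every $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I:=D\cap B_r(x)$. The spins in $B_r(x)\setminus I$ are $+1$ under both measures, so it suffices
to bound
\[
\psi(\zeta):=\Pp^\tau_D(\sigma_I=\zeta)\big/\Pp^+_D(\sigma_I=\zeta),\qquad\zeta\in\{\pm1\}^I .
\]
On $\{\pm1\}^D$, the density of $\Pp^\tau_D$ with respect to $\Pp^+_D$ is proportional to
$\exp(-\beta\sum(1-\tau_v)\sigma_u)$, where the sum is over the edges $uv$ with $u\in D$ and
$v\notin D$. This density is decreasing, and $\psi(\zeta)$ is its $\Pp^+_D$-conditional mean given
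$\sigma_I=\zeta$. By (DMP) and (MON), $\psi$ is decreasing, so $\psi(+)\le\psi\le\psi(-)$.

(i) Consider the cluster $\cK^-$ under $\Pp^\tau_D$. All minus spins off $D$ lie outside $B_R(x)$, so
$\cK^-$ can meet $I$ only if $\cA^-_x(r,R)$ occurs. This event is decreasing, and by (MON) its
probability is at most $\Pp^-_{B_R(x)}(\cA^-_x(r,R))=\pi$. Given $\cK^-=K$ with $K\cap I=\emptyset$,
the probability that $\sigma_I=+$ is $\Pp^+_{D_K}(\sigma_I=+)\ge\Pp^+_D(\sigma_I=+)$, by (CL) and
(MON). Hence $\psi(+)\ge1-\pi$.

(ii) By (i) with the signs exchanged, and then by (MON),
\[
\Pp^+_D(\sigma_I=-)\ge(1-\pi)\,\Pp^-_D(\sigma_I=-)\ge(1-\pi)\,\Pp^\tau_D(\sigma_I=-).
\]
Hence $(1-\pi)\psi(-)\le1$.
\end{proof}

\begin{corollary}\label{cor:mix}
Let $r\ge1$, $0<R\le n$ and $D\subseteq B_R(x)$, and let $F$ be a function of the spins in $B_r(x)$.
Suppose that $\tau$ and $\tau'$ equal the same constant on $B_R(x)\setminus D$, which is no
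restriction if $D=B_R(x)$. Then
\[
\bigl|\E^\tau_D[F]-\E^{\tau'}_D[F]\bigr|\le C(r/R)^\theta\Osc F .
\]
\end{corollary}
\begin{proof}
We may assume that $r\le R$ and, by symmetry, that the constant is $+1$. Lemma~\ref{lem:ratio}(i),
applied to $F-\min F$ and to $\max F-F$, gives
\[
\pi\min F\le\E^\tau_D[F]-(1-\pi)\,\E^+_D[F]\le\pi\max F .
\]
The same holds for $\tau'$. We subtract and use \eqref{eq:arm}.
\end{proof}

\subsection{The influence of boundary spins on the energy}
Assign each edge meeting $\Omega_n$ to one of its endpoints in $\Omega_n$, and let $H_x$ be the sum
of the energies of the edges assigned to $x$. Then $H=\sum_{x\in\Omega_n}H_x$ and $|H_x|\le4$. For
$r>0$, put
\[
H_{x,r}(\tau):=\E^\tau_{B_r(x)}[H_x],\qquad\tau\in\{\pm1\}^{\Z^2}.
\]
This function depends only on the spins in $B_{r+1}(x)$. The next proposition is the main step of
the proof.

\begin{proposition}\label{prop:energy}
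For $x\in\Omega_n$ and $0<r\le n$, we have $\Osc H_{x,r}\le C/r$.
\end{proposition}
\begin{proof}
By \eqref{eq:arm}, there is $N=N(M)\ge1$ such that $\pi(r/N,r)\le\frac12$ whenever $N\le r\le n$. The
claim is trivial for $r<2N$, so assume that $t:=r/(2N)\ge1$. By (GKS), the function
\[
F:=H_{x,t}(+)-H_{x,t}
\]
is nonnegative. It depends only on the spins in $B_{t+1}(x)\subseteq B_{r/N}(x)$, and (DMP) gives
$\E^\tau_{B_r(x)}[F]=H_{x,t}(+)-H_{x,r}(\tau)$. By Lemma~\ref{lem:ratio}(ii) and \eqref{eq:plus}, for
every $\tau$,
\[
0\le H_{x,t}(+)-H_{x,r}(\tau)\le2\bigl(H_{x,t}(+)-H_{x,r}(+)\bigr)\le C/t .
\]
Thus $H_{x,r}$ takes its values in an interval of length $2NC/r$.
\end{proof}

For boxes that may meet the boundary of the square, we use
\[
\widetilde H_{x,r}(\tau):=\E^\tau_{B_r(x)\cap\Omega_n}[H_x],
\]
regarded as a function only of the configurations $\tau$ that equal $\tD$ off $\Omega_n$. Let
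$b(x):=\min\{|x-z_1|,|x-z_2|\}$ be the distance to the endpoints of the interface, and note that
$b(x)\ge d(x)$.

\begin{lemma}\label{lem:boundary}
For $x\in\Omega_n$ and $d(x)/9\le r\le n$, we have
$\Osc\widetilde H_{x,r}\le C\,d(x)^{\theta-1}\min\{r,b(x)\}^{-\theta}$.
\end{lemma}
\begin{proof}
Put $R:=\min\{r,b(x)\}$, $D:=B_R(x)\cap\Omega_n$ and $t:=d(x)/9\le R$. We first check that $\tD$ is
constant on $B_R(x)\setminus D$. If not, the open square of radius $R$ around $x$ meets the vertical
line through $z_1$ and $z_2$. It contains neither point, so it lies strictly between the rows $0$ and
$n+1$, and $2R\le n+1$. To contain both signs off $\Omega_n$, it must then meet both columns $0$ and
$n+1$, which is impossible.

Now $B_t(x)\subseteq D\subseteq B_r(x)\cap\Omega_n$. By (DMP), every value of $\widetilde H_{x,r}$ is
an average of numbers $\E^\tau_D[H_x]=\E^\tau_D[H_{x,t}]$ with $\tau=\tD$ off $\Omega_n$. By
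Corollary~\ref{cor:mix} and Proposition~\ref{prop:energy}, two such numbers differ by at most
$C((t+1)/R)^\theta\,t^{-1}$. Since $t+1\le10t$, the claim follows.
\end{proof}

\subsection{Summation over pairs}
Let $x,y\in\Omega_n$ with $\rho:=|x-y|\ge3$, and put $r:=\rho/3$. Under any measure $\Pp^\tau_D$,
\begin{equation}\label{eq:cov}
\Cov(H_x,H_y)=\Cov\bigl(\E^\sigma_{B_r(x)\cap D}[H_x],\ \E^\sigma_{B_r(y)\cap D}[H_y]\bigr).
\end{equation}
Indeed, $H_y$ does not depend on the spins in $B_r(x)$, so (DMP) allows us to replace $H_x$ by
$\E^\sigma_{B_r(x)\cap D}[H_x]$. The latter depends only on the spins in $B_{r+1}(x)$, which is
disjoint from $B_r(y)$, so we may then replace $H_y$ in the same way.

\begin{proof}[Proof of \eqref{eq:V}]
The left-hand side of \eqref{eq:V} is the sum over $x,y\in\Omega_n$ of
\[
\Gamma(x,y):=\Cov_\beta(H_x,H_y)-\Cov_\beta(H_x,H_y\mid\cK=K).
\]
Given $\cK=K$, the energies of the edges meeting $D_K$ have the same joint law as under
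$\Pp^+_{D_K}$, by (CL) and a global spin flip, and the other energies are constant. Hence (GKS)
gives
\begin{equation}\label{eq:drop}
\Gamma(x,y)\le\Cov_\beta(H_x,H_y).
\end{equation}
The pairs with $\rho=|x-y|\le2$ contribute at most $Cn^2$. We divide the others into three classes,
keeping the notation $r=\rho/3$. For a given $x$, there are at most $8\rho$ vertices $y$ at distance
$\rho$.

\emph{Case 1: $2\rho\le d_K(x)$.} Put $R:=d_K(x)$, so that
$B_{2\rho}(x)\subseteq B_R(x)\subseteq D_K$. By \eqref{eq:cov}, both terms of $\Gamma(x,y)$ are
covariances of the same two functions
\[
U:=H_{x,r}-H_{x,r}(+),\qquad V:=H_{y,r}-H_{y,r}(+).
\]
They depend only on the spins in $B_{2\rho}(x)$, and $|U|,|V|\le C/\rho$ by
Proposition~\ref{prop:energy}. By (DMP) and (CL), both $P_\beta$ and $P_\beta(\,\cdot\mid\cK=K)$ are
mixtures of measures $\Pp^\tau_{B_R(x)}$. Corollary~\ref{cor:mix}, applied to $U$, $V$ and $UV$,
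gives $\Gamma(x,y)\le C\rho^{-2}(\rho/R)^\theta$. The sum over $y$ is at most
$CR^{-\theta}\sum_{\rho\le R}\rho^{\theta-1}\le C$, so these pairs contribute at most $Cn^2$.

\emph{Case 2: $d_K(x)<2\rho\le d(x)$.} The boxes $B_r(x)$ and $B_r(y)$ lie in $\Omega_n$. By
\eqref{eq:drop}, \eqref{eq:cov} and Proposition~\ref{prop:energy}, $\Gamma(x,y)\le C\rho^{-2}$. The
sum over $y$ is at most $C(1+\log(n/d_K(x)))$, so these pairs contribute at most $Cn^2(1+\Phi(K))$.

\emph{Case 3: $d(x)<2\rho$.} Both $d(x)$ and $d(y)$ are less than $3\rho=9r$. By \eqref{eq:drop},
\eqref{eq:cov} and Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:far}
\Gamma(x,y)\le\Osc\widetilde H_{x,r}\,\Osc\widetilde H_{y,r}
\le C\,d(x)^{\theta-1}d(y)^{\theta-1}\bigl(|x-y|^{-2\theta}+b(x)^{-2\theta}+b(y)^{-2\theta}\bigr).
\end{equation}
For $\alpha\in\{0,2\theta\}$ and any $z\in\R^2$, we have
\begin{equation}\label{eq:sum}
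\sum_{x\in\Omega_n}\frac{d(x)^{\theta-1}}{(1+|x-z|)^{\alpha}}
\le4\sum_{i=1}^ni^{\theta-1}\cdot\sup_{t\in\R}\sum_{j=1}^n(1+|j-t|)^{-\alpha}\le Cn^{1+\theta-\alpha}.
\end{equation}
Here we grouped the vertices by a nearest side of the square, writing $i$ for $d(x)$ and $j$ for the
coordinate along that side, and we used $\alpha\le\frac12$. Each of the three terms in \eqref{eq:far}
is summed by two applications of \eqref{eq:sum}. The first has $\alpha=2\theta$, with $z$ equal to
the other vertex or to one of $z_1,z_2$, and the second has $\alpha=0$. These pairs therefore
contribute at most $Cn^{1-\theta}n^{1+\theta}=Cn^2$.

Adding the contributions proves \eqref{eq:V}.
\end{proof}

With \eqref{eq:S} and \eqref{eq:V} established, Section~\ref{sec:reduction} gives
Theorem~\ref{thm:main} for both signs of $m$.

\appendix
\section{From the FK-Ising model to spins: Proof of Lemma~\ref{lem:inputs}}\label{app}
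Let $\pp:=1-e^{-2\beta}$. We take $n_0(M)\ge2M/c_0$ so large that $\pp\in[\frac13,\frac34]$ for all
$\beta\in W_M$; then $|\pp-\ppc|\le2M/n$. We use the domain Markov property, the FKG inequality and
the comparison of boundary conditions for FK-Ising measures \cite[Ch.~3--4]{Gri06}. In the
Edwards--Sokal coupling \cite{ES88}, a sample of $\Pp^+_{B_k}$ is obtained from
$\omega\sim\phi^1_{\Lambda_k,\pp}$ by giving the sign $+1$ to the clusters that meet
$\Lambda_k\setminus B_k$, and independent fair signs to the others. Conversely, given the spins, an
edge is open with probability $\pp$ if its endpoints agree, and is closed otherwise.

\begin{proof}[Proof of \eqref{eq:arm}]
For an integer $k\ge2$, the annulus $A_k:=B_{2k}\setminus B_k$ is the union of four rectangles with
side lengths $4k-2$ and $k-1$. Let $\cE_k$ be the event that $A_k$ contains a nearest-neighbor
circuit of minus spins surrounding $B_k$.

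Suppose that $4k\le n$. We work under $\phi^1_{\Lambda_{4k},\pp}$ and use the FKG inequality and
Theorem~\ref{thm:RSW}, with $\lambda=4M$ and $\varrho=6$. With probability at least $c$, all four
rectangles of $A_k$ are crossed the long way, so that $A_k$ contains an open circuit around $B_k$.
Given the edges of $A_k$, with probability at least $c$ none of the four rectangles of $A_{2k}$ is
crossed the short way. The cluster of the circuit then misses the boundary and receives the sign $-1$
with probability $\frac12$. Together with (MON), this gives
\[
\Pp^\tau_{B_{4k}}(\cE_k)\ge\Pp^+_{B_{4k}}(\cE_k)\ge c\qquad\text{for every }\tau .
\]
Now consider the scales $k_j:=4^j(\lceil r\rceil+1)$, $j\ge0$, with $4k_j\le R$. Their number $J$ is
at least $\log_4(R/r)-2$. On $\cA^+_0(r,R)$, none of the events $\cE_{k_j}$ occurs. The spins off
$B_{4k_j}$ determine all $\cE_{k_i}$ with $i>j$, so (DMP) gives $\pi(r,R)\le(1-c)^J$. This proves
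\eqref{eq:arm} for some $\theta>0$, which we may decrease so that $\theta\le\frac14$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:plus}]
Since $B_r=B_{\lceil r\rceil}$, we may assume that $r$ and $R$ are integers. The coupling gives
$\phi^1_{\Lambda_r,\pp}[\omega_e]=\frac\pp2(1+\E^+_{B_r}[\eps_e])$, and likewise for $R$. Let
$k:=\min\{r,\lfloor c_0n/(2M)\rfloor\}$, so that $k\ge\max\{1,cr\}$ and $k|\pp-\ppc|\le c_0$. Both
$\phi^1_{\Lambda_r,\pp}[\omega_e]$ and $\phi^1_{\Lambda_R,\pp}[\omega_e]$ lie between the free and the
wired means of $\omega_e$ in $\Lambda_k$. By Theorem~\ref{thm:rate},
\[
\E^+_{B_r}[\eps_e]-\E^+_{B_R}[\eps_e]\le\tfrac2\pp\,\Delta_\pp(k)\le C/r .\qedhere
\]
\end{proof}

\begin{thebibliography}{CDHKS14}
\small

\bibitem[BCS26]{BCS26} N. Borgnia, J.-H. Chung and J. Shapiro, \emph{Comparing the Lee--Yang gap with
the mass gap in the sub-critical planar Ising model}, arXiv:2609.25348, 2026.

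\bibitem[CDHKS14]{CDHKS14} D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen and S. Smirnov,
\emph{Convergence of Ising interfaces to Schramm's SLE curves}, C. R. Math. Acad. Sci. Paris
\textbf{352} (2014), 157--161.

\bibitem[CW21]{CW21} D. Chelkak and Y. Wan, \emph{On the convergence of massive loop-erased random
walks to massive SLE(2) curves}, Electron. J. Probab. \textbf{26} (2021).

\bibitem[DSS23]{DSS23} J. Ding, J. Song and R. Sun, \emph{A new correlation inequality for Ising
models with external fields}, Probab. Theory Related Fields \textbf{186} (2023), 477--492.

\bibitem[DGP14]{DGP14} H. Duminil-Copin, C. Garban and G. Pete, \emph{The near-critical planar
FK-Ising model}, Comm. Math. Phys. \textbf{326} (2014), 1--35.

\bibitem[DHN11]{DHN11} H. Duminil-Copin, C. Hongler and P. Nolin, \emph{Connection probabilities and
RSW-type bounds for the two-dimensional FK Ising model}, Comm. Pure Appl. Math. \textbf{64} (2011),
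1165--1198.

\bibitem[DCM22]{DCM22} H. Duminil-Copin and I. Manolescu, \emph{Planar random-cluster model: scaling
relations}, Forum Math. Pi \textbf{10} (2022), e23.

\bibitem[ES88]{ES88} R. G. Edwards and A. D. Sokal, \emph{Generalization of the
Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D
\textbf{38} (1988), 2009--2012.

\bibitem[Fen26]{Fen26} Y. Feng, \emph{Near-critical Ising interfaces in the thermal direction:
Absolute continuity with respect to SLE$_3$}, arXiv:2610.32860, 2026.

\bibitem[FV17]{FV17} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems},
Cambridge University Press, 2017.

\bibitem[GK25]{GK25} C. Garban and A. Kupiainen, \emph{Energy field of critical Ising model and
examples of singular fields in QFT}, preprint, 2025.

\bibitem[Gin70]{Gin70} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math.
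Phys. \textbf{16} (1970), 310--328.

\bibitem[Gri06]{Gri06} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem[KS17]{KS17} A. Kemppainen and S. Smirnov, \emph{Random curves, scaling limits and Loewner
evolutions}, Ann. Probab. \textbf{45} (2017), 698--779.

\bibitem[LS12]{LS12} E. Lubetzky and A. Sly, \emph{Critical Ising on the square lattice mixes in
polynomial time}, Comm. Math. Phys. \textbf{313} (2012), 815--836.

\bibitem[MS10]{MS10} N. Makarov and S. Smirnov, \emph{Off-critical lattice models and massive SLEs},
XVIth International Congress on Mathematical Physics, World Scientific, 2010, 362--371.

\bibitem[NW09]{NW09} P. Nolin and W. Werner, \emph{Asymmetry of near-critical percolation
interfaces}, J. Amer. Math. Soc. \textbf{22} (2009), 797--819.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Buffered comparison and stopping-band resolution in critical
Ising}, preprint, \url{https://github.com/openai/math}, 2026.

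\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Thermal FK--Ising interfaces and massive SLE}, preprint,
\url{https://github.com/openai/math}, 2026.

\bibitem[Pap24]{Pap24} L. Papon, \emph{Interface scaling limit for the critical planar Ising model
perturbed by a magnetic field}, preprint, 2024.

\end{thebibliography}

\end{document}
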